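\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\title{On the topological types of manifolds with quadratic curvature decay and Euclidean volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the complete $n$-manifolds of nonnegative Ricci curvature with given bounds on their quadratic curvature decay and on their Euclidean volume growth. Yeganefar asked whether they fall into finitely many topological types. We show that they do if $n\le4$, and that for every $n\ge5$ there can be infinitely many homotopy types. The Betti numbers are uniformly bounded in all dimensions.
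\end{abstract}

\section{Introduction}

A finiteness theorem for complete noncompact manifolds has two parts. Each manifold under consideration should be the interior of a compact manifold with boundary, and only finitely many topological types should occur. This paper is about the second part, for manifolds whose curvature decays quadratically.

When the decay is slightly faster, both parts are understood. Abresch \cite{A} assumed that the sectional curvature at distance $t$ from a basepoint is at least $-\lambda(t)$, where $\lambda$ is nonincreasing and $\int t\lambda(t)\,dt<\infty$. He proved finite topological type and a bound on the Betti numbers. Yeganefar \cite{Y2} showed that a bound on this integral and uniform Euclidean volume growth leave only finitely many homeomorphism types. The borderline case of exactly quadratic decay leads to the following classes.

\begin{definition}
Let $C,v>0$. A pointed complete $n$-manifold $(M,o)$ belongs to $\Q(n,C,v)$ if
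$$\Ric\ge0,\qquad K\ge-C/d(o,\cdot)^2,\qquad \vol B(o,r)\ge vr^n\ \text{ for all }r>0,$$
where $K$ is the sectional curvature. It belongs to $|\Q|(n,C,v)$ if in addition $|K|\le C/d(o,\cdot)^2$.
\end{definition}

Each member of $\Q(n,C,v)$ has finite topological type. This is due to Sha and Shen \cite{SS}, and Yeganefar \cite{Y1} gave another proof using asymptotic cones. The conclusion fails without the decay assumption \cite{M} and without the volume assumption \cite{JY}. In \cite[Question 4.1]{Y2}, Yeganefar asked whether $\Q(n,C,v)$, or at least $|\Q|(n,C,v)$, contains only finitely many topological types. He noted there that this holds for $|\Q|(n,C,v)$ when $C$ is small in terms of $n$ and $v$. We know of no other result on the question. The next two theorems answer it in every dimension.

\begin{theorem}\label{finite}
There is a constant $B(n,C,v)$ which bounds the total Betti number, over any field, of every manifold in $\Q(n,C,v)$. If $n\le4$, then $\Q(n,C,v)$ contains only finitely many homeomorphism types.
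\end{theorem}

\begin{theorem}\label{infinite}
For every $n\ge5$ there are $C,v>0$ and manifolds $M_k\in|\Q|(n,C,v)$, $k\ge1$, such that $H_{n-3}(M_k;\Z)$ contains an element of order $2k$. In particular, $|\Q|(n,C,v)$ contains infinitely many homotopy types.
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item[i)] Each $M_k$ is isometric, outside a compact set, to the end of one fixed Riemannian cone. So prescribing the geometry at infinity does not restore finiteness.
\item[ii)] By Theorem \ref{finite}, no bound on the Betti numbers can be violated. It is the torsion in homology that is unbounded.
\end{itemize}

Here is an outline of the proofs. The key idea of \cite{Y1} is that a critical point of $d(o,\cdot)$ satisfies a distance estimate which survives in rescaled limits, and which is incompatible with the limit being a cone. We deduce that every critical point costs a definite amount of the Bishop--Gromov volume ratio. So $M$ consists of a bounded number of blocks joined by long necks, much as in the work of Anderson and Cheeger \cite{AC}, and the blocks come from a finite list.

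What remains uncontrolled is the gluing along the necks. For $n\le4$ their cross-sections have finite mapping class groups, which gives Theorem \ref{finite}. For $n\ge5$ we find an $(n-1)$-manifold with a path of metrics of positive Ricci curvature from a metric $g$ to $\varphi^*g$, where $\varphi$ has infinite order in homology. A neck can follow this path $k$ times with a loss of volume ratio independent of $k$.

Slowly varying cross-sections go back to Perelman \cite{P} and Colding--Naber \cite{CN}. Bru\`e, Naber and Semola \cite{BNS} used them to realize diffeomorphisms in their counterexamples to Milnor's conjecture. Their cross-sections have dimension at least five, and their curvature decays more slowly than quadratically. Our path is built differently, from the surgery of Sha and Yang \cite{SY}, and it exists already on $(S^2\times S^2)\#(S^2\times S^2)$.

Theorem \ref{finite} is proved in Section 2. Section 3 collects some ways of deforming metrics of positive Ricci curvature. We construct $\varphi$ in Section 4 and the manifolds $M_k$ in Section 5.

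\section{Critical scales and finiteness}

For $n=2$ all the manifolds in question are planes, so we assume $n\ge3$. We write $\rho=d(o,\cdot)$, and critical points of $\rho$ are those of Grove and Shiohama. By the isotopy lemma \cite{Gr}, the preimage of an interval without critical values is the product of this interval with a closed topological manifold. A closed ball around $o$ with no critical point other than $o$ is a disc.

\subsection{The number of critical scales}

We start from the following estimate.

\begin{lemma}[{\cite[Lemma 3.1]{Y1}}]\label{yeg}
Suppose that $K\ge-C/\rho^2$. There is $\epsilon=\epsilon(C)>0$ such that, if $q$ is critical for $\rho$ and $\rho(x)\ge(1+\epsilon)\rho(q)$, then
$$d(x,q)>\rho(x)-\rho(q)+\tfrac\epsilon2\rho(q).$$
\end{lemma}

The class $\Q(n,C,v)$ is scale invariant and precompact in the pointed Gromov--Hausdorff topology. The ratio $\vartheta(r)=r^{-n}\vol B(o,r)$ is nonincreasing, with values in $[v,\omega_n]$, where $\omega_n$ is the volume of the Euclidean unit ball. We use two results of Cheeger and Colding \cite{CC1,CC2} on a limit $(Y,y)$ of manifolds $M_i$ in the class. First, if $\vartheta_i(r)-\vartheta_i(r')\to0$ for all $r,r'>0$, then $Y$ is a metric cone with vertex $y$. Second, the tangent cones of $Y$ at $y$ and at infinity are always metric cones, with vertex at the basepoint.

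\begin{prop}\label{scales}
There are $N$ and $\Lambda$, depending only on $n,C,v$, such that for every $M\in\Q(n,C,v)$ the positive critical values of $\rho$ lie in at most $N$ intervals of the form $[r/\Lambda^2,\Lambda^2r]$.
\end{prop}

\begin{proof}
We claim that there are $\eta>0$ and $\Lambda>1$ such that $\vartheta(r/\Lambda)-\vartheta(\Lambda r)\ge\eta$ for every critical value $r>0$. Otherwise, after rescaling, we find $M_i$ with critical points $q_i$ at distance $1$ from the basepoint and $\vartheta_i(1/i)-\vartheta_i(i)\to0$. A subsequence converges to a cone, and $q_i$ converges to a point $q$. Let $x$ be the point at distance $2+\epsilon$ from the vertex on the ray through $q$. Then $d(x,q)=1+\epsilon$, whereas Lemma \ref{yeg} gives $d(x,q)\ge1+3\epsilon/2$ in the limit. This proves the claim.

A family of critical values whose pairwise ratios exceed $\Lambda^2$ therefore has at most $\omega_n/\eta$ members. A maximal such family gives the intervals.
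\end{proof}

\subsection{Proof of Theorem \ref{finite}}

Let $(M_i,o_i)\in\Q(n,C,v)$ converge to $(Y,y)$, and write $\rho=d(y,\cdot)$ on $Y$. Away from $y$, the space $Y$ is locally an $n$-dimensional Alexandrov space. Call $\alpha>0$ a \emph{regular level} if $\rho$ has a positive directional derivative at every point of $\{\rho=\alpha\}$.

We use Perelman's stability theorem in the following form: \emph{if $\alpha<\beta$ are regular levels, then for large $i$ there is a homeomorphism from $\{\alpha\le\rho\le\beta\}$ to $\{\alpha\le\rho_i\le\beta\}$ which matches the boundary levels.} See \cite[Section 7]{K}. The theorem is local \cite[Remark 7.13]{K}, and it is applied to such annuli in \cite{Y2}. Note that the curvature is uniformly bounded below on $\{\rho_i\ge\alpha/4\}$, and that on $\{\rho_i\ge\alpha/2\}$ the function $\rho_i$ is, up to a constant, the distance to the sphere $\{\rho_i=\alpha/2\}$.

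All small levels and all large levels of $Y$ are regular. Indeed, on $\{\alpha/2\le\rho\le2\alpha\}$ the function $\rho$ satisfies $\rho''\le c/\alpha$ along geodesics, where $c=c(C)\ge1$. Put $\tau=1/(10c)$. If $\alpha$ is small or large, then $Y$ is close to a cone at scale $\alpha$. So for each $x$ with $\rho(x)=\alpha$ there is $z$ with $d(x,z)\le\tau\alpha$ and $\rho(z)\ge\alpha+\tau\alpha/2$. The bound on $\rho''$ forces $\rho$ to have positive derivative at $x$ in the direction of $z$.

Now take any sequence $M_i\in\Q(n,C,v)$. It suffices to find a subsequence along which the Betti numbers are bounded and, if $n\le4$, only finitely many homeomorphism types occur. We may discard the manifolds without critical points, which are homeomorphic to $\R^n$. By Proposition \ref{scales}, after passing to a subsequence there are $\Lambda'$ and scales $r_i^1,\dots,r_i^J$, with $r_i^{j+1}/r_i^j\to\infty$, such that all positive critical values lie in the intervals $[r_i^j/\Lambda',\Lambda'r_i^j]$. We may assume that for each $j$ the manifolds $M_i$, rescaled by $1/r_i^j$, converge.

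Choose $\alpha<1/\Lambda'$ and $\beta>\Lambda'$ which are regular levels in these $J$ limits. For large $i$, the block $\{\alpha r_i^j\le\rho_i\le\beta r_i^j\}$ is homeomorphic to a compact manifold $A^j$ independent of $i$. By the isotopy lemma, $M_i$ is obtained by gluing a disc, the blocks $A^1,\dots,A^J$ and an open collar, in this order, along their boundaries. The Mayer--Vietoris sequence then bounds the Betti numbers independently of $i$ and of the field.

Let $n\le4$, and let $S$ be the hypersurface along which $A^j$ and $A^{j+1}$ are glued. Since $\vartheta_i$ is monotone and bounded, there are scales $t_i$ with $r_i^j\ll t_i\ll r_i^{j+1}$ at which a subsequence converges to a cone $C(Z)$. All levels of a cone are regular, so $S$ is homeomorphic to $Z$. The space $Z$ is an $\mathrm{RCD}(n-2,n-1)$ space \cite{Ke}, so it is connected and has finite fundamental group \cite{MW}. By the classification of surfaces and the geometrization theorem, $S$ is a spherical space form of dimension at most three. Its mapping class group is therefore finite \cite{Mc}. The same is true of the boundary of the disc. The homeomorphism type of $M_i$ depends only on the isotopy classes of the gluing maps, so there are finitely many possibilities. \qed

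\section{Deformations of metrics of positive Ricci curvature}

For a closed manifold $N$, let $\mathcal R(N)$ be the space of metrics with $\Ric>0$. The cone over $(N,g)$ is the metric $dt^2+t^2g$. We write $g_{S^p}$ for the unit round metric.

\subsection{Two perturbation lemmas}

The first lemma is in the spirit of Ehrlich \cite{E}. Call a metric $g$ with $\Ric\ge0$ \emph{deformable} if there is a symmetric tensor $h$ such that the linearization of the Ricci tensor satisfies $D\Ric_g(h)(X,X)>0$ for every unit vector $X$ with $\Ric_g(X,X)=0$.

\begin{lemma}\label{deform}
If $g$ is deformable, then $g+\eta h\in\mathcal R(N)$ for all small $\eta>0$. The same $h$ and the same range of $\eta$ work for all nearby metrics with $\Ric\ge0$. The component $[g]$ of $\mathcal R(N)$ containing $g+\eta h$ does not depend on $h$, and is constant along paths of deformable metrics.
\end{lemma}

\begin{proof}
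We have $\Ric_{g+\eta h}=\Ric_g+\eta D\Ric_g(h)+O(\eta^2)$. The second coefficient has a positive lower bound on a neighborhood of the null vectors in the unit tangent bundle, and the first has one outside this neighborhood. Both bounds persist for nearby metrics. Finally, the admissible tensors $h$ form a convex set.
\end{proof}

We only need conformal variations, for which
\begin{equation}\label{conf}
2D\Ric_g(\psi g)=-(\dim N-2)\Hess\psi-(\Delta\psi)g .
\end{equation}
The second lemma is a case of local flexibility; see \cite{BH}.

\begin{lemma}\label{collar}
Let $g$ have $\Ric>0$, and let $S$ be a compact two-sided totally geodesic hypersurface, possibly the boundary. Let $t$ be the signed distance to $S$. Let $\tilde g=dt^2+\tilde g_t$ be a metric near $S$ with $\Ric>0$, which induces the same metric on $S$ and for which $S$ is totally geodesic. Then $g$ can be deformed near $S$, keeping $\Ric>0$, so as to agree with $\tilde g$ on a neighborhood of $S$. Isometries of both metrics that preserve $S$ are retained.
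\end{lemma}

\begin{proof}
Take an even cutoff $\chi(t)\in[0,1]$, equal to $1$ near $0$ and supported in $|t|\le\delta$, with $|t\chi'|+|t^2\chi''|\le\delta$. Consider $g+s\chi(\tilde g-g)$ for $0\le s\le1$. Since $\tilde g-g=O(t^2)$, its $2$-jet on $|t|\le\delta$ is $O(\delta)$-close to a convex combination of the $2$-jets of $g$ and $\tilde g$ along $S$. These have the same $1$-jet, and $\Ric$ is affine in the second derivatives.
\end{proof}

If $h=g|_S$ has $\Ric>0$, we may take $\tilde g=dt^2+\cos^2t\,h$. When $S$ is the boundary of the region $t\le0$, we can then replace $\cos t$ by a concave function which becomes linear with any small slope $\lambda>0$. The resulting metric has $\Ric\ge0$ and ends with a piece of the cone over $\lambda^2h$. We call this \emph{opening the boundary}.

\subsection{Necks}

Let $g_s$ be a path of metrics on a closed $\ell$-manifold $\Sigma$, and consider $dt^2+w(t)^2g_{s(t)}$. The shape operator of a slice is $w'/w+B$, where $B=\frac12s'g_s^{-1}\partial_sg_s$. For a unit vector $X$ tangent to a slice, the Riccati, Codazzi and Gauss equations give
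\begin{equation}\label{ric}
\begin{aligned}
\Ric(\partial_t,\partial_t)&=-\ell\frac{w''}w-|B|^2-(\tr B)'-2\frac{w'}w\tr B,\\
\Ric(\partial_t,X)&=O(|s'|/w),\\
\Ric(X,X)&=\Ric_{g_s}(X,X)-\frac{w''}w-(\ell-1)\frac{w'^2}{w^2}+O\Big(|s''|+s'^2+\frac{|s'w'|}w\Big).
\end{aligned}
\end{equation}
The implied constants depend on a bound $A$ for the curvature of $g_s$ and for $\partial_sg_s$, $\nabla\partial_sg_s$ and $\partial_s^2g_s$, all measured with $g_s$. The next lemma is a version of the construction of \cite{CN}. What matters for us is that its constant does not depend on $k$.

\begin{lemma}\label{neck}
Let $g_s$, $0\le s\le k$, have the same volume form and satisfy $\Ric_{g_s}\ge(\ell-1+\eta)g_s$ for some $\eta>0$. Let $0<\lambda<1$. Then there is a metric $dt^2+w^2g_{s(t)}$ on some $[1,b]\times\Sigma$, with $\Ric\ge0$ and $\lambda t\le w\le t$, which is the cone over $g_0$ near $t=1$ and a piece of the cone over $\lambda^2g_k$ near $t=b$. Moreover $|K|\le c(\ell,A,\lambda)/t^2$.
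\end{lemma}

\begin{proof}
We may assume $k\ge1$. Put $b=e^L$ and $x=L^{-1}\log t$. Fix a nonincreasing function $\Theta$ on $[0,1]$, equal to $1$ near $0$ and to $\lambda$ near $1$, with $\Theta'\le-(1-\lambda)$ on $[\frac13,\frac23]$. Fix also $\zeta:[0,1]\to[0,1]$, equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. Set
$$w(1)=1,\qquad w'(t)=\Theta(x),\qquad s(t)=k\zeta(x).$$
Where $s$ is constant, we have a warped product with $w''\le0$ and $0<w'\le1$, so $\Ric\ge0$. For $x\in[\frac13,\frac23]$ we have $\tr B=0$ and $t|s'|+t^2|s''|\le ck/L$. So for $L\ge k$, (\ref{ric}) gives
$$t^2\Ric(\partial_t,\partial_t)\ge\frac{1-\lambda}L-\frac{ck^2}{L^2},\qquad t^2|\Ric(\partial_t,X)|\le\frac{ck}L,\qquad t^2\Ric(X,X)\ge\eta-\frac{ck}L.$$
Hence $\Ric>0$ there if $L$ is a large multiple of $k^2$. The quantities $t|s'|$, $t^2|s''|$, $t|w'|/w$, $t^2|w''|/w$ and $t/w$ are bounded independently of $k$. The curvature bound thus follows from the same three equations.
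\end{proof}

\begin{cor}\label{path}
Let $g_s$, $0\le s\le1$, be a path with $\Ric_{g_s}>(\ell-1)g_s$ and strictly decreasing total volume. Then $\Sigma\times[0,1]$ carries a metric with $\Ric\ge0$ which begins as a piece of the cone over $g_0$ and ends as a piece of the cone over $g_1$, up to a diffeomorphism isotopic to the identity.
\end{cor}

\begin{proof}
Cut the path into arcs so short that each arc, rescaled to have constantly its initial volume, still satisfies the Ricci bound. On each arc, make the volume form constant by Moser's theorem and apply Lemma \ref{neck}, with $\lambda$ chosen to restore the final volume. The necks fit together after scaling.
\end{proof}

Our diffeomorphisms will come from the following lemma. Like the gluing constructions of \cite{P}, it works by making a separating sphere round.

\begin{lemma}\label{rotate}
Let $g\in\mathcal R(N)$, and let $N=P_-\cup_SP_+$, where $S$ is a totally geodesic hypersurface diffeomorphic to a sphere. Let $j$ be an isometry which preserves $P_\pm$ and the orientation of $S$. Suppose that $g|_S$ is joined to a round metric by a path $h_s$, $0\le s\le1$, of $j$-invariant metrics in $\mathcal R(S)$. Then there is a diffeomorphism $\iota$ of $N$ which preserves the component of $g$ in $\mathcal R(N)$ and which, outside a small collar of $S$, is the identity on $P_-$ and $j$ on $P_+$.
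\end{lemma}

\begin{proof}
By Lemma \ref{collar}, we may assume that $g=dt^2+\cos^2t\,h_0$ on a thin collar of $S$. We can deform $\cos t$ to any even, strictly concave function $w$ on a longer interval, with the same germs at the ends. The slope of $w$ is small, so $\Ric>0$ is preserved.

Choose $w$ so that $w=\sqrt x$ on an interval to the left of the center, where $x=t+\mathrm{const}$ ranges over $[x_0,x_0e^L]$. On this interval put $s=\zeta(L^{-1}\log(x/x_0))$, with $\zeta$ as above. Extend $s$ to be even, and locally constant elsewhere. Consider $dt^2+w^2h_{\tau s(t)}$ for $0\le\tau\le1$. If $x_0$ and $L$ are large, then on this interval (\ref{ric}) gives
$$\Ric(\partial_t,\partial_t)\ge c/x^2,\qquad\Ric(X,X)\ge c/x,\qquad\Ric(\partial_t,X)=O(L^{-1}x^{-3/2}),$$
with $c>0$ independent of $L$. So these metrics have $\Ric>0$. Hence the component of $g$ contains a $j$-invariant metric $g'$ which, near $S$, is a warped product over the round metric $h_1$.

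Join the identity to $j|_S$ by a path $R_s$ of rotations of $h_1$. The manifolds $P_-\cup_{R_s}P_+$ inherit smooth metrics with $\Ric>0$ from $g'$. Identify them with $N$ by diffeomorphisms which are the identity outside the collar. The last one is isometric to $(N,g')$ by the map which is the identity on $P_-$ and $j$ on $P_+$. This gives a path from $g'$ to $\iota^*g'$, with $\iota$ as stated.
\end{proof}

\subsection{Holes}

The eigenvalues of the Ricci tensor of $dr^2+f^2g_{S^p}+u^2g_{S^q}$ are
\begin{gather*}
E_1=-p\frac{f''}f-q\frac{u''}u,\qquad E_2=-\frac{f''}f+(p-1)\frac{1-f'^2}{f^2}-q\frac{f'u'}{fu},\\
E_3=-\frac{u''}u+(q-1)\frac{1-u'^2}{u^2}-p\frac{f'u'}{fu}.
\end{gather*}
The following is the surgery of Sha and Yang \cite{SY}. We include a proof because we need its precise form.

\begin{lemma}\label{hole}
Let $p\ge1$ and $q\ge2$, and let $R>0$ be small enough. There are arbitrarily small $\eps>0$ and smooth functions $f,u$ such that:
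\begin{enumerate}
\item $f$ is odd with $f'(0)=1$, and $u$ is even and positive;
\item on $[0,R)$ we have $f'>0$, $f''\le0$, $u'\ge0$ and $E_1,E_2,E_3>0$;
\item $f=\eps$ and $u=\sin r$ for $r\ge R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha=2(q-1)/(p+1)$. Solve $U''=\frac\alpha2U^{-\alpha-1}$ with $U(0)=1$ and $U'(0)=0$, and put $F=\frac2\alpha U'$. Then $U'^2=1-U^{-\alpha}$ and $F'=U^{-\alpha-1}$. With $Q=U''/U$, we have
$$\frac{F'U'}{FU}=Q,\qquad-\frac{F''}F=(\alpha+1)Q,\qquad\frac{1-U'^2}{U^2}=\frac2\alpha Q.$$
Since $Q$ decreases, integrating $-2F'F''$ gives $1-F'^2\ge(\alpha+1)QF^2$. Also $p(\alpha+1)-q=(p-1)(p+q)/(p+1)\ge0$. So the pair $(F,U)$ has $E_1,E_2\ge0$ and $E_3=0$. The same holds for $f_\mu=\mu F(r/\mu)$ and $u_\mu=\mu U(r/\mu)$.

Put $h=(\sin r)/r$, $a=u_\mu'/u_\mu\ge0$ and $b=h'/h\le0$. For the pair $(f_\mu,u_\mu h)$ on $[0,R]$ we get
$$E_1\ge-qh''/h,\qquad E_2\ge-qbf_\mu'/f_\mu,\qquad E_3\ge-h''/h-(q-1)b^2.$$
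All three are positive if $R$ is small, including at $r=0$. Moreover $a\ge c\min(r/\mu^2,1/r)$, so $a+b\ge0$ when $R$ and $\mu$ are small.

As $\mu\to0$, on $[R/2,R]$ we have $u_\mu h\to\sin r$ smoothly, while $f_\mu$, $f_\mu'/f_\mu$ and $f_\mu''/f_\mu$ tend to $0$. Use a fixed cutoff to pass from $u_\mu h$ to $\sin r$ on $[R/2,3R/4]$, and call the result $u$. Define $f$ by $f'=\chi f_\mu'$, where $\chi$ is nonincreasing, equal to $1$ up to $3R/4$, and zero exactly for $r\ge R$. On $[R/2,R]$, the eigenvalues $E_1$ and $E_3$ tend to $q$. If $p\ge2$, then $E_2\to\infty$. If $p=1$, then $\alpha+1=q$ and $E_2=-(f'u^q)'/(fu^q)$. This is positive for $r<R$, because $\chi'\le0$ and
$$(\log(f_\mu'u^q))'=q(u'/u-a)\longrightarrow q(\cot r-1/r)<0.$$
Finally $\eps=f(R)\le2\mu/\alpha$.
\end{proof}

Thus, if a manifold contains $B\times S^p(\eps)$, where $B$ is a ball of radius $R$ in the unit sphere $S^{q+1}$, we can replace this region by $D^{p+1}\times S^q$ with $\Ric>0$ in its interior. We call this \emph{making a hole} in $B$.

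\section{A diffeomorphism preserving a component of $\mathcal R(\Sigma)$}

From now on $n\ge5$ and $m=n-3\ge2$. We first fix some constants. Apply Lemma \ref{hole} with $(p,q)=(1,m+1)$ and a radius $R_*\le1/20$, and call the result $f_*,u_*,\eps_*$. For small $c_*\in(0,1]$, the pair $(f_*,c_*u_*)$ has $E_1,E_2,E_3>0$ on $[0,R_*)$ both for $(1,m+1)$ and for $(1,m)$. Indeed $E_1$ and $E_2$ are affine in $q$ and nonnegative for $q=0$, while $E_3$ is large when $c_*$ is small.

Next choose a small $R\le1/20$ with $\sin2R<c_*\cos R_*$. Apply Lemma \ref{hole} with $(p,q)=(1,m)$, radius $R$ and some $\eps\le\eps_*$. We call the resulting hole \emph{standard}.

Let $\Sigma$ be the $(n-1)$-manifold obtained from $S^{m+1}\times S^1(\eps)$ by making standard holes in three disjoint balls $B_1,B_2,B_3$. Let $\theta$ be the coordinate on $S^1$, and let $\sigma_i\in H_m(\Sigma;\Z)$ be the class of $\partial B_i\times\{\mathrm{pt}\}$. Then $\sigma_1+\sigma_2+\sigma_3=0$. The product of $S^1$ with an arc from $B_i$ to $B_3$ closes up in the holes to a $2$-sphere. Intersecting with these spheres shows that $\sigma_1$ and $\sigma_2$ are independent.

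The metrics below arise in continuous families. We regard them as metrics on $\Sigma$ by trivializing the families, which preserves the classes $\sigma_i$.

\subsection{Profiles}

We need to change the shape of one hole while the other two stay standard.

\begin{definition}
A \emph{profile} is a pair of smooth functions $(f,u)$ on an interval $[0,T]$ such that, for some $r_1\le1/20$ with $r_1<T-\frac12$:
\begin{enumerate}
\item $f$ is odd with $f'(0)=1$, and $u$ is even and positive on $[0,T)$;
\item on $[0,r_1)$ we have $f'>0$, $f''\le0$ and $E_1,E_2,E_3>0$ for $(p,q)=(1,m)$;
\item on $[r_1,T)$ we have $f=\eps$, $u''<0$ and $|u'|<1$;
\item $u=\sin(T-r)$ on $[T-\frac12,T]$.
\end{enumerate}
\end{definition}

A profile defines a metric $dr^2+f^2d\theta^2+u^2g_{S^m}$ on $S^{m+2}$, in which $\{r<r_1\}$ plays the role of one hole. Near $r=T$ it is the product of $S^1(\eps)$ with a cap of the unit sphere. Making two standard holes in this round region gives a metric on $\Sigma$, which we call a \emph{profile metric}. We use three kinds of profiles.
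\begin{itemize}
\item The \emph{standard} profile is the standard hole, with $T=\pi$. It gives back the metric defining $\Sigma$.
\item A \emph{hemispherical} profile has $T=\pi/2$ and $u=\cos r$. Any $f$ with the properties listed in the definition is allowed.
\item The \emph{spike} begins with $(f_*,c_*u_*)$, rescaled by the factor $\eps/\eps_*$. At $r_1=R_*\eps/\eps_*$, the function $u$ has value less than $\cos2R$ and slope $c_*\cos R_*>\sin2R$. So we can continue it concavely in such a way that $u=\sin(T-r)$ for $T-r\le\pi/2+2R$.
\end{itemize}

A profile metric has $\Ric\ge0$. Its null vectors are the multiples of $\partial_\theta$ at points outside the three open holes, where the metric is a product with $S^1(\eps)$. On that region put $\tau=T-r$ and
\begin{equation}\label{psi}
\psi=-e^{\beta\tau^2},\qquad\text{so that}\qquad\Delta\psi=-2\beta e^{\beta\tau^2}\big(1+2\beta\tau^2-m\tau u'/u\big).
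\end{equation}
Since $u'/u$ is bounded above, $\Delta\psi<0$ for large $\beta$. Also $\Hess\psi(\partial_\theta,\partial_\theta)=0$. Extend $\psi$ smoothly over the holes. By (\ref{conf}), \emph{every profile metric is deformable}. The same function works if $S^m$ is replaced by $S^{m-1}$ or $S^{m+1}$.

Let $\CC$ be the component of $\mathcal R(\Sigma)$ determined by the metric defining $\Sigma$. Moving the standard holes within the round region does not change the component, by Lemma \ref{deform}. The next lemma therefore shows that all three kinds of profiles determine $\CC$, whichever of the three holes carries the profile.

\begin{lemma}
The standard profile, the spike and the hemispherical profiles are joined by paths of profiles.
\end{lemma}

\begin{proof}
Two hemispherical profiles are joined by interpolating $f$ linearly. So it suffices to join a profile $(f,u)$ with $u'(r_1)>0$ to $(f,\cos r)$. We keep $f$ fixed, and near $[0,r_1]$ we consider
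$$\hat u=c\,u^s(\cos\gamma r)^{1-s},\qquad c,\gamma\in(0,1],\quad s\in[0,1].$$
In terms of $b=\log\hat u$, the eigenvalues are
\begin{gather*}
E_1=-\frac{f''}f-m(b''+b'^2),\qquad E_2=-\frac{f''}f-mb'\frac{f'}f,\\
E_3=(m-1)e^{-2b}-b''-mb'^2-b'\frac{f'}f.
\end{gather*}
The first two are concave in $b$, independent of $c$, and positive for $s=0$ and $s=1$. So they are always positive on $[0,r_1)$. In the same way $\hat u''(r_1)<0$.

The conditions $E_3>0$ and $|\hat u'(r_1)|<1$ hold in each of the following cases:
\begin{itemize}
\item $s=1$ or $s=0$;
\item $c\le c_0$, for some small $c_0$ independent of $s$ and $\gamma$;
\item $s\le s_1$ and $\gamma\le\gamma_0$, for some small $s_1,\gamma_0>0$, since $b$ is then $C^2$-close to $\log c\le0$.
\end{itemize}
Fix $\gamma\le\gamma_0$ so small that $\hat u'(r_1)>0$ whenever $s\ge s_1$. Let $(c,s)$ follow the polygonal path
$$(1,1)\to(c_0,1)\to(c_0,s_1)\to(1,s_1)\to(1,0),$$
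and then increase $\gamma$ to $1$.

It remains to extend $\hat u$ beyond $r_1$. A strictly concave arc of length $l$ joining it to the round cap exists exactly when
$$-\cos\tfrac12<\big(\sin\tfrac12-\hat u(r_1)\big)/l<\hat u'(r_1).$$
This has solutions $l$ if $\hat u'(r_1)>0$, which covers the first three segments. It also has solutions if $\hat u(r_1)>\sin\frac12$ and $\hat u'(r_1)>-\cos\frac12$, which covers the rest of the path when $s_1$ and $\gamma_0$ are small. The solutions $l$ form an open interval, and for each $l$ the arcs form a convex set. So the extension can be chosen continuously, beginning with $u$ and ending with $\cos r$.
\end{proof}

\subsection{The diffeomorphism}

\begin{prop}\label{phi}
There is a diffeomorphism $\varphi$ of $\Sigma$ such that $\varphi^*\CC=\CC$, $\varphi_*\sigma_2=\sigma_2$ and $\varphi_*\sigma_1=\sigma_1+2\sigma_2$.
\end{prop}

\begin{proof}
Give hole $1$ a hemispherical profile. Place holes $2$ and $3$ so that they are exchanged by a reflection of the factor $S^m$. The fixed set $S$ of this reflection separates them. It is a sphere $S^{m+1}$ with the metric $k_0$, where
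$$k_s=dr^2+f_s^2d\theta^2+\cos^2r\,g_{S^{m-1}},\qquad f_s=(1-s)f+s\sin r.$$
Let $j$ be the composition of $\theta\mapsto-\theta$ with a reflection of $S^m$ which commutes with the first one and fixes the centers of holes $2$ and $3$. This is an isometry of $\Sigma$, and $j_*\sigma_2=-\sigma_2$. It preserves the two sides of $S$. On $S$ it is a product of two reflections, so it preserves the orientation.

Extend the function $\psi$ of (\ref{psi}) so that it is invariant under both involutions. Multiplying the metric by $1+\eta\psi$ gives a $j$-invariant metric in $\CC$ for which $S$ is totally geodesic. The metrics $k_s$ have $\Ric>0$ for $s>0$, and $k_1$ is round. The metric $k_0$ is deformable by means of $\psi k_0$. By Lemma \ref{deform}, for small $\eta$ the path $(1+\eta(1-s)\psi)k_s$ lies in $\mathcal R(S)$, and it is $j$-invariant. Lemma \ref{rotate} now gives a diffeomorphism $\iota_1$ preserving $\CC$, with
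$$\sigma_2\mapsto-\sigma_2,\qquad\sigma_3\mapsto\sigma_3.$$
Exchanging the roles of holes $1$ and $3$ gives $\iota_3$ preserving $\CC$, with $\sigma_2\mapsto-\sigma_2$ and $\sigma_1\mapsto\sigma_1$. Let $\varphi=\iota_1\circ\iota_3$. It fixes $\sigma_2$, and it sends $\sigma_1=-\sigma_2-\sigma_3$ to $\sigma_2-\sigma_3=\sigma_1+2\sigma_2$.
\end{proof}

\section{Manifolds with unbounded torsion}

We now construct a compact manifold $V$ and a noncompact manifold $W$, each with boundary $\Sigma$ and each killing $\sigma_1$. The manifold $M_k$ will be obtained by gluing them by $\varphi^k$.

\subsection{The inner block}

\begin{lemma}\label{inner}
There is a compact $n$-manifold $V$ with $\Ric>0$ and totally geodesic boundary $\Sigma$, whose boundary metric $g_V$ lies in $\CC$. In $H_m(V;\Z)$, the class $\sigma_1$ is zero and $\sigma_2$ has infinite order.
\end{lemma}

\begin{proof}
With the spike profile, consider the closed $n$-manifold with metric $dr^2+f^2d\theta^2+u^2g_{S^{m+1}}$. It has $\Ric>0$ for $r<r_1$, by the choice of $c_*$. It contains the product of $S^1(\eps)$ with a cap of radius $\pi/2+2R$ in the unit sphere $S^{m+2}$. Fix a reflection of the factor $S^{m+1}$, and a great circle $\Gamma\subset\{T-r=\pi/2\}$ orthogonal to its fixed set.

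Let $y$ be the distance to $\Gamma$ and $\xi$ the angle along $\Gamma$. On $\{y\le R\}$ the metric is $dy^2+\cos^2y\,d\xi^2+\eps^2d\theta^2+\sin^2y\,g_{S^m}$. Replace it by
$$dy^2+\cos^2y\,d\xi^2+f_0(y)^2d\theta^2+u_0(y)^2g_{S^m},$$
where $(f_0,u_0)$ is the standard hole. The factor $\cos y$ adds $1$, $(\tan y)f_0'/f_0$ and $(\tan y)u_0'/u_0$ to $E_1$, $E_2$ and $E_3$, and these terms are nonnegative. The remaining eigenvalue is at least $1$. So we obtain a closed orientable manifold $X$ with $\Ric\ge0$, whose null vectors occur only in the product region.

The reflection acts on $X$, by $\xi\mapsto-\xi$ in the tube. Its fixed set is $\Sigma$, with the spike at hole $1$ and with standard holes $2$ and $3$ at $\xi=0$ and $\xi=\pi$. Extend the function $\psi$ of (\ref{psi}) to an invariant function on $X$, and multiply the metric by $1+\eta\psi$. For small $\eta$, both $X$ and $\Sigma$ then have $\Ric>0$, and the metric of $\Sigma$ lies in $\CC$. Let $V$ be one of the two halves of $X$.

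The class $\sigma_1$ is represented by the equator of a factor $S^{m+1}$, so it vanishes in $V$. The circle $\Gamma$ bounds a disc in the round cap. The product of this disc with $S^1$ closes up in the tube to a $3$-sphere in $X$, which meets the sphere representing $\sigma_2$ transversally in one point. So $\sigma_2$ has infinite order in $X$, and hence in $V$.
\end{proof}

\subsection{The outer block}

To kill $\sigma_1$ by a surgery, we must first represent it by a very small sphere without losing the lower Ricci bound.

\begin{lemma}\label{thin}
There is a smooth family $g_\nu\in\CC$, $0<\nu\le\nu_0$, with $\Ric\ge\frac12$ and $c^{-1}\nu^m\le\vol g_\nu\le c\nu^m$ for some constant $c$. Each $(\Sigma,g_\nu)$ contains an isometric copy of $D\times S^m(\nu)$, where $D$ is a fixed disc of curvature $1$ and the sphere represents $\pm\sigma_1$.
\end{lemma}

\begin{proof}
Take three standard holes, with holes $1$ and $2$ at the north and south poles of $S^{m+1}$ and hole $3$ in the open southern hemisphere. Let $x$ be the height function, and put $\psi=1-e^{\beta x^2}$ outside the holes. There $|x|\le\cos R$, so for large $\beta$
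$$\Delta\psi=-2\beta e^{\beta x^2}\big((1+2\beta x^2)(1-x^2)-(m+1)x^2\big)<0.$$
Multiplying by $1+\eta\psi$ gives a metric in $\CC$ for which $\{x=0\}=S^m\times S^1(\eps)$ is totally geodesic. By Lemma \ref{collar}, we may assume that on a collar $|t|\le t_0$ it is $dt^2+\eps^2\cos^2t\,d\theta^2+g_{S^m}$.

We may replace $\eps\cos t$ by any even, strictly concave function $F$ on a longer interval, with the same germs at the ends, and stay in $\CC$. Fix $0<\kappa<\eps\sin(t_0/2)$. For large $L$, take $F=\kappa L\cos(t/L)$ in the middle, and join it on each side to a translate of the outer half of the old collar. The old collar is steeper, so the two corners are concave. They can be rounded off, smoothly in $L$, with $F''\le-F/(2L^2)$.

Rescale this metric by $\nu=1/L$ to get $g_\nu$. In the collar we have $\Ric\ge\frac12$, and elsewhere $\Ric$ is at least a constant times $L^2$. Before rescaling, the volume is comparable to $L^2$, so afterwards it is comparable to $\nu^m$. The middle part contains the product of $S^m(\nu)$ with the fixed surface $dt^2+\kappa^2\cos^2t\,d\theta^2$, $|t|\le1$.
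\end{proof}

\begin{lemma}\label{outer}
For every $\lambda_0>0$ there is $\nu\in(0,\nu_0)$ with the following property. Let $\lambda\ge\lambda_0$ be such that $\lambda^2g_\nu$ has $\Ric>n-2$. Then there is a complete $n$-manifold $W$ with boundary $\Sigma$ and $\Ric\ge0$, which begins as a piece of the cone over $\lambda^2g_\nu$ and is conical outside a compact set. The kernel of $H_m(\Sigma;\Z)\to H_m(W;\Z)$ is $\Z\sigma_1$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be small, with $\sin4\delta<\lambda_0$. Take a positive concave function $w$ on an interval ending at $\pi/2$, which is linear with slope $\lambda$ at first and equals $\sin t$ on $I=[\pi/2-4\delta,\pi/2]$. The metric $dt^2+w^2g_\nu$ has $\Ric\ge0$, and $\Ric>0$ over $I$. It contains $(I\times D)\times S^m$, where $I\times D$ has constant curvature $1$ and the spheres have radius $\nu\sin t$.

We make this radius constant on an open set. Let $\hat w$ be concave and nondecreasing, equal to $\sin t$ for $t\le\pi/2-3\delta$ and constant for $t\ge\pi/2-2\delta$. Let $\chi\in[0,1]$ be a fixed cutoff on $D$, equal to $1$ near the center $x_0$. Replace the radius by $\nu H$, where
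$$H=(1-\chi)\sin t+\chi\hat w.$$
Then $\partial_t^2H\le0$, $\hat w-\sin t=O(\delta^2)$ and $\hat w'-\cos t=O(\delta)$. Hence $|\nabla H|=O(\delta)$ and $\Hess H\le O(\delta)$. The Ricci curvature is therefore at least $2-O(\delta)$ along $I\times D$, and at least $(m-1)/\nu^2-O(\delta)$ along the spheres. So $\Ric>0$ over $I$ if $\delta$ is small, independently of $\nu$.

The boundary $t=\pi/2$ is totally geodesic. On it $H=1+O(\delta^2)$ in $C^2$, so its metric also has $\Ric>0$. Open this boundary and continue the cone to infinity.

Over the ball of radius $\delta/2$ around $(\pi/2-\delta,x_0)$, the spheres have constant radius $\nu\hat w(\pi/2)$. Apply Lemma \ref{hole} with $(p,q)=(m,2)$ and radius $\delta/2$, and choose $\nu$ so that this constant is the small number supplied by the lemma. Making the hole gives $W$.

Topologically, $W$ is obtained from $\Sigma\times[0,\infty)$ by a surgery on a sphere representing $\pm\sigma_1$. So $\sigma_1$ vanishes in $W$. The trace of the surgery is homotopy equivalent to $\Sigma$ with an $(m+1)$-cell attached along this sphere, so the kernel is exactly $\Z\sigma_1$.
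\end{proof}

\subsection{Proof of Theorem \ref{infinite}}

Fix $g\in\CC$. By Proposition \ref{phi} and Lemmas \ref{inner} and \ref{thin}, there are paths in $\CC$ from $g_V$ to $g$, from $g$ to $\varphi^*g$, and from $g$ to $g_{\nu_0}$. For a metric $h$, write $h^{[a]}$ for the multiple of $h$ with total volume $a$. Choose $a>0$ so small that:
\begin{itemize}
\item opening the boundary of $V$ can produce the cone over $g_V^{[a]}$;
\item every metric on the three paths has $\Ric>n-1$ when scaled to volume at most $a$;
\item the metrics $g_\nu^{[a(\nu)]}$, where $a(\nu)=\frac a8(\nu/\nu_0)^m$, have $\Ric>n-2$.
\end{itemize}
The last condition can be met because, by Lemma \ref{thin}, $g_\nu^{[a(\nu)]}=\lambda_\nu^2g_\nu$ with $\lambda_\nu$ comparable to $a^{1/(n-1)}$, uniformly in $\nu$. In particular $\lambda_0=\inf_\nu\lambda_\nu$ is positive. Let $\nu$ and $W$ be given by Lemma \ref{outer}, for this $\lambda_0$ and for $\lambda=\lambda_\nu$.

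By Corollary \ref{path}, we can extend $V$ by a collar to a manifold $V^+$ which ends as a piece of the cone over $g^{[a/2]}$. In the same way, following the path from $g^{[a/4]}$ to $g_{\nu_0}^{[a/8]}$ and then to $\lambda_\nu^2g_\nu$, we extend $W$ to a manifold $W^+$ which begins as a piece of the cone over $g^{[a/4]}$. Both have $\Ric\ge0$, and neither depends on $k$. Scale them so that their boundaries lie at radius $1$ in these cones.

Scale the second path to have volume $a/2$, and make it constant near its ends. By Moser's theorem, after changing $\varphi$ by an isotopy, it becomes a path $h_s$, $0\le s\le1$, with constant volume form, $h_0=g^{[a/2]}$ and $h_1=\varphi^*h_0$. Extend it by $h_{s+1}=\varphi^*h_s$. The bound $A$ for the restriction to $[0,k]$ is independent of $k$. Apply Lemma \ref{neck} with $\lambda=2^{-1/(n-1)}$. This gives a neck $[1,b_k]\times\Sigma$ from the cone over $g^{[a/2]}$ to the cone over $(\varphi^k)^*g^{[a/4]}$.

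Attach $V^+$ to the inner end of the neck. Attach $W^+$ to the outer end by $\varphi^k$, after scaling it by $w(b_k)/\lambda\in[b_k,b_k/\lambda]$. The result is a smooth complete manifold $M_k$ with $\Ric\ge0$. Fix $o\in V$.

\emph{The geometric bounds.} On $V^+$, the curvature and the distance to $o$ are bounded. In the neck we have $|K|\le c/t^2$ and $d(o,\cdot)\le ct$. On $W^+$, which is conical at infinity, the curvature is at most $c/(1+d(\partial W^+,\cdot))^2$ in absolute value. This manifold is scaled by a factor comparable to $b_k$, and its boundary lies within distance $cb_k$ of $o$. So $|K|\le C/d(o,\cdot)^2$ on $M_k$, with $C$ independent of $k$.

Outside a compact set, $M_k$ is the cone at the end of $W$. Hence $r^{-n}\vol B(o,r)$ tends to a limit $v>0$ independent of $k$. By the Bishop--Gromov theorem, $M_k\in|\Q|(n,C,v)$.

\emph{The homology.} Identify the cross-section of the neck with $\partial W$. Let $K_V$ be the kernel of $H_m(\Sigma;\Z)\to H_m(V;\Z)$. By the Mayer--Vietoris sequence, the kernel of $H_m(\Sigma;\Z)\to H_m(M_k;\Z)$ is
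$$\varphi_*^kK_V+\Z\sigma_1.$$
The lattice $\Lambda_0=\Z\sigma_1\oplus\Z\sigma_2$ is invariant under $\varphi_*^{\pm1}$, and $K_V\cap\Lambda_0=\Z\sigma_1$ by Lemma \ref{inner}. So this kernel meets $\Lambda_0$ in
$$\Z(\sigma_1+2k\sigma_2)+\Z\sigma_1=\Z\sigma_1\oplus2k\,\Z\sigma_2.$$
Thus $\sigma_2$ has order exactly $2k$ in $H_{n-3}(M_k;\Z)$. Each of these groups is finitely generated, so infinitely many of them are pairwise nonisomorphic. \qed

\end{document}
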